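\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\bP{\mathbb P}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\fA{\mathfrak A}
\def\sL{\mathscr L}
\def\Diff{{\rm Diff}}
\def\Tr{{\rm Tr}}
\def\vv{{\bf v}}

\title[Quantum ergodicity for contact structures]{Quantum ergodicity for general contact subRiemannian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
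We study Quantum Ergodicity (QE) for the subLaplacian of an arbitrary metric on a contact distribution. When the symplectic eigenvalues of the metric have constant ratios, QE holds for all compact perturbations of the operator if and only if the Reeb flow is ergodic. This extends a theorem of Benedetto on contact metric structures and gives its converse. The condition on the ratios is necessary in dimension five. In every dimension at least five, QE fails for an open dense set of metrics and almost every potential, even if the Reeb flow is Anosov. For variable ratios, each Landau level has its own Reeb flow. When these flows are ergodic and low-order resonances are avoided, almost all eigenfunctions approach the convex hull of the corresponding contact volumes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The theorem of Schnirelman, Zelditch and Colin de Verdi\`ere \cite{Sch,Zel87,CdV} says that most Laplace eigenfunctions equidistribute when the geodesic flow is ergodic. Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT18} proved a subelliptic counterpart for every subRiemannian metric on a contact $3$-manifold, with the Reeb flow in place of the geodesic flow. Benedetto \cite{Ben} reached all odd dimensions for contact metric structures, that is, for metrics given by an almost complex structure compatible with the contact form. To our knowledge this is the most general result on contact manifolds. Other work on their quantum limits includes \cite{AR}, in dimension three, and \cite{Let}, on flat Heisenberg quotients.

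From dimension five on, compatible metrics are very special. It is natural to ask whether ergodicity of the Reeb flow implies QE for \emph{every} metric, as it does in dimension three. We show that it does not, and we describe what holds instead.

Let $M^{2d+1}$ be closed and connected, let $D=\ker\eta$ be a contact distribution, and let $g$ be any smooth metric on $D$. Given a smooth positive density $\mu$ and a smooth real potential $V$, we consider
\[
P=-\Delta_{sR}+V\quad\text{on }L^2(M,\mu),
\]
where $-\Delta_{sR}$ is the operator of the form $\int_M\|du_{|D}\|_g^2\,d\mu$. Eigenbases $(\varphi_k)_{k\in\N}$ are always orthonormal and ordered by nondecreasing eigenvalues $\lambda_k$. An eigenbasis \emph{satisfies QE} if $|\varphi_k|^2\mu$ converges weakly along a subsequence of density one. We say that \emph{QE is stable} if every eigenbasis of $P+K$ satisfies QE, for every compact self-adjoint operator $K$.

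Define $J$ on $D$ by $d\eta(X,Y)=g(X,JY)$, and let $\pm ib_j$, $0<b_1\leq\dots\leq b_d$, be its eigenvalues. Multiplying $\eta$ by a smooth positive function, we normalize
\[
b_1+\dots+b_d=\tfrac12\Tr\sqrt{-J^2}=1 .
\]
Let $R$ be the Reeb field of this form, and $\nu$ the probability measure proportional to $|\eta\wedge(d\eta)^d|$. We say that $g$ has \emph{constant type} if the $b_j$ are constant. Contact metric structures correspond to $b_1=\dots=b_d$.

The \emph{Landau levels} are the functions
\[
E_n=\sum_j(2n_j+1)b_j=1+2n\cdot b,\qquad n\in\N^d .
\]
For a level $E$, let $\nu_E$ be the probability measure proportional to $E^{-d-1}\nu$. Where $E$ is smooth, $\nu_E$ is preserved by the Reeb field $R_E$ of $\eta/E$. We set
\[
W=\sum_{n}E_n^{-d-1},\qquad Z=\int_MW\,d\nu,\qquad
p_E=\frac{\#\{n:E_n\equiv E\}}{Z}\int_ME^{-d-1}d\nu .
\]
Then $w=Z^{-1}W\nu=\sum_Ep_E\nu_E$ is the local Weyl measure of \cite{CHT22}. It is the only possible limit in QE.

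\begin{definition}\label{def:nr}
Let $U\subset M$ be an open set of full measure. The metric $g$ is \emph{non-resonant on $U$} if the following conditions hold.
\begin{enumerate}[(i)]
\item $D_{|U}=D_1\oplus\dots\oplus D_r$ is an orthogonal sum of smooth $J$-invariant subbundles, with $J^2=-\beta_j^2$ on $D_j$ for some positive functions $\beta_j$.
\item Let $\gamma\in\Z^r$ with $|\gamma|=\sum|\gamma_j|\leq4$, and suppose that $\gamma\cdot\beta$ does not vanish identically on $U$. Then its zero set has measure zero, and is empty if $|\gamma|=3$.
\end{enumerate}
In this case we label the $b_j$ block by block rather than by size, so that all levels are smooth on $U$.
\end{definition}

A metric of constant type is non-resonant on $M$, whatever the arithmetic relations between the $b_j$. Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item If $g$ has constant type and the Reeb flow is ergodic on $(M,\nu)$, then QE is stable, with limit $\nu$.
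\item Conversely, if QE is stable, then the Reeb flow is ergodic and $W$ is constant. If moreover $\dim M\leq5$, or if $g$ is non-resonant on $M$, then $g$ has constant type.
\end{enumerate}
\end{theorem}

The theorem of \cite{Ben} is the case $b_1=\dots=b_d$, $\mu=\nu$, $V=0$, $K=0$ of (i). In dimensions three and five we get a characterization with no further hypothesis: \emph{QE is stable if and only if $g$ has constant type and the Reeb flow is ergodic.}

The obstruction in (ii) is also seen by the eigenfunctions of differential operators. A level is \emph{isolated} if it is smooth and no other level meets it at any point. The ground level $E_0=1$ is isolated for every metric, and $R_{E_0}=R$, $\nu_{E_0}=\nu$. Fix real smooth functions $a_j$, $j\geq1$, spanning a dense subspace of $C(M)$, with $\|a_j\|_{C^j}\leq2^{-j}$. We give $[0,1]^{\N^*}$ the product Lebesgue measure.

\begin{theorem}\label{thm:generic}
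Let $g$ be any metric and $E$ an isolated level. For almost every $s\in[0,1]^{\N^*}$, the operator $P+\sum_js_ja_j$ has the following properties.
\begin{enumerate}[(i)]
\item If $\nu_E\neq w$, no eigenbasis satisfies QE. In particular this is so whenever $W$ is not constant.
\item If the flow of $R_E$ is ergodic, every eigenbasis has a subsequence of lower density at least $p_E$ along which $|\varphi_k|^2\mu\rightharpoonup\nu_E$.
\end{enumerate}
Moreover, let $\psi$ be a real smooth function with $\int\psi\,d\nu\neq\int\psi\,dw$. For almost every small $s>0$, no eigenbasis of the subLaplacian of $e^{s\psi}g$, taken with its Popp volume, satisfies QE.
\end{theorem}

For $d\geq2$, the metrics with non-constant $W$ form an open dense set, and some of them have Anosov Reeb flow (Section~\ref{sec:examples}). So the question above has a negative answer in each dimension $2d+1\geq5$.

The last theorem replaces QE when the type varies. We call $R_E$ \emph{ergodic on $U$} if every $f\in L^2(\nu_E)$ with $R_Ef=0$ in $\mathcal D'(U)$ is constant. For $U=M$ this is the usual notion.

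\begin{theorem}\label{thm:hull}
Assume that $g$ is non-resonant on $U$ and that every $R_E$ is ergodic on $U$. Then every eigenbasis of $P$ has a subsequence of density one along which all weak limits of $|\varphi_k|^2\mu$ lie in the closed convex hull of the measures $\nu_E$.
\end{theorem}

\begin{remark}
For $V=0$ and a real eigenbasis, Theorem~\ref{thm:main}(i) has a microlocal form. The microlocal Weyl measure is carried by the two directions $\pm\eta$ \cite[Proposition 4.3]{CHT18}, and real functions have even quantum limits. Hence, along a subsequence of density one,
\[
\langle A\varphi_k,\varphi_k\rangle\to\frac12\int_M\big(a(x,\eta_x)+a(x,-\eta_x)\big)\,d\nu
\]
for every classical pseudodifferential operator $A$ of order $0$ with principal symbol $a$.
\end{remark}

\begin{remark}
Two cases are left open. Theorem~\ref{thm:hull} does not cover metrics for which a relation $b_i+b_j=b_l$ is crossed along a hypersurface. We expect transitions between levels there, and a branching dynamics like that of \cite{JSS}, but we do not prove this. We also do not know whether stable QE forces constant type when $d\geq3$, $W$ is constant and $g$ is resonant.
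\end{remark}

\subsection{Strategy of the proof}

The division into Landau levels, each driven by a Reeb field, follows \cite{Ben}. The levels may now cross, so we separate them with differential operators. A contact vector field preserves $D$, so its commutator with $P$ has order two, where four would be expected. By first-order perturbation theory, the diagonal part of this commutator is a derivative along $R_E$. One step of a Birkhoff normal form gives approximate actions with the same gain of two orders. Compare \cite{AR} in dimension three and \cite{Mor} for magnetic Laplacians. Polynomials in these operators approximate the projector on a given level, and this yields an infinitesimal Egorov theorem in Hilbert--Schmidt norm.

The converse in Theorem~\ref{thm:main} uses near-diagonal matrix elements, as in the work of Sunada \cite{Sun} and Zelditch \cite{Zel96}. For Theorem~\ref{thm:generic} we construct a projector commuting with $P$ to high order, by the adiabatic method of \cite{Nen,Ben}. We then vary the operator, following an idea of Hassell \cite{Has} and Gomes \cite{Gom}. A second variation estimate shows that, for almost every parameter, very close eigenvalues cannot mix the levels so as to restore QE.

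\subsection{Organization of the paper}

Section~\ref{sec:contact} contains the geometric setting, the results we quote, and examples. Section~\ref{sec:weyl} treats the Weyl law and the quantum variance, and Section~\ref{sec:egorov} the Egorov theorem. Theorems~\ref{thm:main} and~\ref{thm:hull} are proved in Section~\ref{sec:qe}, and Theorem~\ref{thm:generic} in Section~\ref{sec:generic}.

\section{Contact subRiemannian structures}\label{sec:contact}

\subsection{Contact vector fields}

For a real smooth function $a$, let $R_a$ be the unique vector field that preserves $D$ and satisfies $\eta(R_a)=a$. Then $\mathcal L_{R_a}\eta=(Ra)\eta$. For $a>0$ it is the Reeb field of $\eta/a$, which agrees with the notation $R_E$. The Jacobi bracket $\{a,f\}=R_af-fRa$ is antisymmetric, and
\begin{equation}\label{eq:jacobi}
\{E,Ef\}=E\,R_Ef .
\end{equation}
We use the symmetric operators $T_a=-i(R_a+\frac12{\rm div}_\mu R_a)$.

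\subsection{SubLaplacians and symbols}

Give order $0$ to functions, order $1$ to sections of $D$, and order $2$ to arbitrary vector fields. Let $\Diff^m$ denote the differential operators of order at most $m$ in this sense. Since $R_a$ preserves $D$,
\begin{equation}\label{eq:contact}
[T_a,\Diff^m]\subset\Diff^m .
\end{equation}

At each point $x$, choose an orthonormal basis $(X_j,Y_j)$ of $D_x$ in which the only non-zero brackets of the osculating Heisenberg algebra are $[X_j,Y_j]=b_jR$. We make this choice measurably in $x$. The principal symbol $\sigma_m$ identifies $\Diff^m/\Diff^{m-1}$ with the smooth sections of the degree $m$ part of the bundle of complex enveloping algebras. It respects products and adjoints. With $\tau=-iR$, we have
\[
\sigma_2(T_a)=a\tau,\qquad \sigma_2(P)=H:=-\sum_j(X_j^2+Y_j^2).
\]
The two Schr\"odinger representations on $L^2(\R^d)$ are
\[
\pi^\pm(X_j)=\sqrt{b_j}\,\partial_{y_j},\qquad \pi^\pm(Y_j)=\pm i\sqrt{b_j}\,y_j,\qquad\pi^\pm(\tau)=\pm1 .
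\]
We often omit $\pi^\pm$ from the notation. On the Hermite basis, $He_n=E_ne_n$. A symbol of degree $m$ has entry $(n',n)$ equal to zero when $|n'-n|>m$, and its product with $H^{-m/2}$ is bounded.

Adding a constant to $V$, we assume $P\geq1$. Let $\cH^s$, $s\in\R$, be the scale of Hilbert spaces with norms $\|P^{s/2}u\|$. We use the following known facts.

\begin{proposition}\label{prop:known}
\begin{enumerate}[(i)]
\item The resolvent of $P$ is compact, $\bigcap_s\cH^s=C^\infty(M)$, and every $A\in\Diff^m$ is bounded from $\cH^s$ to $\cH^{s-m}$ for all $s$.
\item If $\zeta\in\C$ and $\zeta a(x)\neq\pm E_n(x)$ for all $x$ and $n$, then $P-\zeta T_a:\cH^2\to L^2$ is Fredholm.
\item Let $k_t$ be the heat kernel of $P$, and $\delta_\varepsilon$ the dilations in privileged coordinates at $x$. As $\varepsilon\to0$, $\varepsilon^{2d+2}k_{\varepsilon^2}(\delta_\varepsilon y,\delta_\varepsilon y')$ converges in $C^\infty$, uniformly in $x$, to the kernel of $e^{-H}$ on the osculating group.
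\end{enumerate}
\end{proposition}

For (i), see \cite[Chapter 5]{Pon}. Item (ii) follows from the parametrix of \cite[\S18]{BG}; see also \cite[Chapter 3]{Pon}. Item (iii) is \cite[Theorem A]{CHT21}.

\subsection{Examples}\label{sec:examples}

As a function of $b$ on the simplex $\{b_j>0,\ \sum b_j=1\}$, $W$ is symmetric and strictly convex. For $d\geq2$, a small local change of $g$ therefore makes $W$ non-constant, and this property is open. For $d=2$, $W$ is strictly decreasing in $b_1\in(0,1/2]$, so that
\begin{equation}\label{eq:dim5}
\text{if $d\leq2$, then $W$ is constant if and only if $g$ has constant type.}
\end{equation}

Let $M$ be the unit tangent bundle of a closed negatively curved manifold of dimension $d+1\geq3$, with its Liouville form $\eta$. Any metric on $D$ has a conformal multiple for which $\eta$ is normalized. There are thus metrics with non-constant $W$ whose Reeb flow is the geodesic flow. Volume-preserving Anosov flows are ergodic \cite{Ano}, and the Anosov property is $C^1$-open. Theorem~\ref{thm:generic} then gives subLaplacians, with Popp volume and no potential, which have an ergodic Reeb flow and no eigenbasis satisfying QE.

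Suppose now that the base is oriented and of dimension three. At a unit vector $v$ we have $D=v^\perp\oplus v^\perp$, with its standard compatible metric $g_0$ and complex structure $(h,h')\mapsto(-h',h)$. The planes $D_{1,2}=\{(h,\pm v\times h)\}$ are complex and orthogonal. For any smooth positive $b_1,b_2$ with $b_1+b_2=1$, the metric
\[
g=b_1^{-1}g_{0|D_1}\oplus b_2^{-1}g_{0|D_2}
\]
has symplectic eigenvalues $b_1,b_2$. A constant $b_1\neq1/2$ gives an example for Theorem~\ref{thm:main}(i) that is not a contact metric structure.

Take instead $b_1$ non-constant and $C^2$-close to a constant in $(1/3,1/2)$. Then $g$ is non-resonant on $M$. Each $E_n/(2|n|+2)$ is a convex combination of $b_1$ and $b_2$, hence is $C^2$-close to a positive constant, uniformly in $n$. So all the fields $R_E$ are Anosov, and Theorem~\ref{thm:hull} applies. By Theorem~\ref{thm:generic}(i), its conclusion cannot be improved to QE. If the constant is irrational, any given finite set of levels is isolated once $b_1$ is close enough to it. For almost every potential, the corresponding measures $\nu_E$ are then all limits along subsequences of positive density.

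\section{Weyl law and quantum variance}\label{sec:weyl}

\subsection{Weyl law}

Let $\fA$ be the linear span of the bounded operators $BP^{-m/2}$, with $m\geq0$ and $B\in\Diff^m$. We attach to such an operator the symbol
\[
\sigma(BP^{-m/2})=\big(\pi^\pm(\sigma_m(B))H^{-m/2}\big)_\pm .
\]
It belongs to the Hilbert space $\sL$ of measurable fields $\sigma=(\sigma^\pm(x))$ of matrices indexed by $\N^d$, with norm
\[
\|\sigma\|^2=\frac1{2Z}\sum_\pm\int_M\sum_n\|\sigma^\pm(x)e_n\|^2E_n(x)^{-d-1}\,d\nu(x).
\]
Let $\Pi_E^+$ be the field equal to the projector on ${\rm span}\{e_n:E_n\equiv E\}$ for the sign $+$, and to $0$ for the sign $-$. Define $\Pi_E^-$ symmetrically, and put $\Pi_E=\Pi_E^++\Pi_E^-$. For functions $f,f'$ on $M$,
\begin{equation}\label{eq:pairing}
\langle f\,{\rm Id},f'\Pi_E^\pm\rangle=\langle f\Pi^\pm_E,f'\Pi_E^\pm\rangle=\frac{p_E}2\int_Mf\overline{f'}\,d\nu_E .
\end{equation}

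The next result is a form of the Weyl laws of \cite{Tay,CHT22,Ben}.

\begin{proposition}\label{prop:weyl}
We have $\#\{k:\lambda_k\leq\lambda\}\sim C\lambda^{d+1}$ with $C>0$. For $A,A'\in\fA$,
\[
\frac1N\sum_{k<N}\langle A\varphi_k,A'\varphi_k\rangle\longrightarrow\langle\sigma(A),\sigma(A')\rangle .
\]
\end{proposition}

\begin{proof}
Let $B\in\Diff^m$. At each point, $\varepsilon^m\delta_\varepsilon^*B$ converges to the left-invariant operator $\sigma_m(B)$. We apply Proposition~\ref{prop:known}(iii) and the Plancherel formula of the Heisenberg group. For a constant $c>0$ independent of $B$, the limit of $t^{d+1+m/2}\,\Tr(Be^{-tP})$ as $t\to0$ is
\[
c\sum_\pm\int_M\int_0^\infty\Tr\big(\pi^\pm(\sigma_m(B))e^{-rH}\big)r^{d+m/2}\,dr\,d\nu
=c\,\Gamma\big(d+1+\tfrac m2\big)L(B),
\]
where $L(B)=\sum_\pm\int_M\Tr(\pi^\pm(\sigma_m(B))H^{-d-1-m/2})\,d\nu$. For $B=1$ we have $L(B)=2Z$, and Karamata's theorem gives the counting asymptotics. In particular, a window of bounded length at $\lambda_N$ contains $o(N)$ eigenvalues.

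If $B$ is symmetric, the sequence $u_k=\lambda_k^{-m/2}\langle B\varphi_k,\varphi_k\rangle$ is real and bounded. Apply Karamata's theorem to the positive weights $(u_k+C')\lambda_k^{m/2}$ and sum by parts. This gives $N^{-1}\sum_{k<N}u_k\to L(B)/2Z$, and by linearity the same holds for all $B$. For $A=B_1P^{-m_1/2}$ and $A'=B_2P^{-m_2/2}$, take $B=B_2^*B_1$.
\end{proof}

\subsection{Quantum variance}

For a bounded operator $A$ and $\delta>0$, define the seminorms
\[
\|A\|_2^2=\limsup_N\frac1N\sum_{k<N}\|A\varphi_k\|^2,\quad
\|A\|_{(\delta)}^2=\limsup_N\frac1N\sum_{k<N}\|{\bf 1}_{[-\delta,\delta]}(P-\lambda_k)A\varphi_k\|^2,
\]
and $\vv(A)=\lim_{\delta\to0}\|A\|_{(\delta)}$. They vanish on compact operators, and $\vv(A)\leq\|A\|_2$. For $A\in\fA$, Proposition~\ref{prop:weyl} gives $\|A\|_2=\|\sigma(A)\|$. So $\sigma$ is well defined on $\fA$, and $\vv$ induces a continuous seminorm on the closure $\sL_0$ of $\sigma(\fA)$ in $\sL$.

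\begin{lemma}\label{lem:var}
Let $A$ be bounded.
\begin{enumerate}[(i)]
\item If $K$ is compact and self-adjoint and $(\psi_k)$ is an eigenbasis of $P+K$, then
\begin{gather}
\sum_{k<N}\langle A\psi_k,\psi_k\rangle=\sum_{k<N}\langle A\varphi_k,\varphi_k\rangle+o(N),\label{eq:mean}\\
\limsup_N\frac1N\sum_{k<N}|\langle A\psi_k,\psi_k\rangle|^2\leq\vv(A)^2.\label{eq:var}
\end{gather}
\item If $A=A^*$ and $\vv(A)>0$, the left side of \eqref{eq:var} is positive for some $K$ and $(\psi_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The eigenvalues $\lambda_k'$ of $P+K$ satisfy $|\lambda_k'-\lambda_k|\leq\|K\|$, and $\|(P-\lambda_k')\psi_k\|=\|K\psi_k\|\to0$. Let $\Psi_N$ be the projector on the span of $\psi_0,\dots,\psi_{N-1}$. Let $Q_N$ be the spectral projector of $P$ on $[1,\lambda_N+\|K\|+1]$, which has rank $N+o(N)$. For $k<N$ we have $\|(1-Q_N)\psi_k\|\leq\|K\psi_k\|$, hence
\[
\|Q_N-\Psi_N\|_{HS}^2={\rm rank}\,Q_N-N+2\sum_{k<N}\|(1-Q_N)\psi_k\|^2=o(N).
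\]
The difference $Q_N-\Psi_N$ has rank $O(N)$, so its trace norm is $o(N)$. This proves \eqref{eq:mean}.

Let $A_t=t^{-1}\int_0^te^{isP}Ae^{-isP}ds$. For fixed $t$, $\langle(A-A_t)\psi_k,\psi_k\rangle\to0$. By the Cauchy--Schwarz inequality and \eqref{eq:mean} applied to $A_t^*A_t$, the left side of \eqref{eq:var} is at most
\[
\|A_t\|_2^2\leq\|A\|_{(\delta)}^2+4(t\delta)^{-2}\|A\|^2 .
\]
Let $t\to\infty$, then $\delta\to0$.

(ii) Write $A_{jk}=\langle A\varphi_k,\varphi_j\rangle$ and fix $0<c<\vv(A)^2$. The rows and columns of this matrix are bounded in $\ell^2$. We can therefore choose inductively $0=N_0<N_1<\cdots$ such that
\[
\sum\big\{|A_{jk}|^2:\ N_{l-1}\leq j,k<N_l,\ |\lambda_j-\lambda_k|\leq1/l\big\}\geq cN_l .
\]
Cut $\R$ into half-open cells along the grid $\frac2l\Z$, or along the grid $\frac1l+\frac2l\Z$. Each pair $\lambda_j,\lambda_k$ in the sum lies in a single cell for at least one of the two grids. For one grid, such pairs thus contribute at least $cN_l/2$.

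Use this grid to divide the indices in $[N_{l-1},N_l)$ into blocks, and replace each $\lambda_k$ by the smallest eigenvalue of its block. This defines $P+K$, where $K$ is diagonal with entries tending to $0$. In each block, choose a basis $(\psi_k)$ that diagonalizes the compression of $A$. Then $\sum_{k<N_l}|\langle A\psi_k,\psi_k\rangle|^2\geq cN_l/2$.
\end{proof}

From now on we write $m(a)=\int a\,dm$ for a measure $m$. By \eqref{eq:mean} and Proposition~\ref{prop:weyl}, the only possible limit in QE is $w$. The Koopman--von Neumann lemma and a diagonal extraction then give
\begin{equation}\label{eq:criterion}
\text{QE is stable}\iff\vv(a-w(a))=0\ \text{ for all real }a\in C^\infty(M).
\end{equation}

\section{Egorov theorem}\label{sec:egorov}

\subsection{Commutators and averaging}

Let $\cE\subset\sL_0\times\sL_0$ be the closure of the linear space
\[
\big\{(\sigma(A),\sigma(i[P,A])):\ A\in\fA,\ [P,A]\in\fA\big\}.
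\]
Let $\bP$ be the operation that keeps the entries $(n',n)$ of a field for which $E_{n'}(x)=E_n(x)$, and sets the others to zero.

\begin{lemma}\label{lem:E}
\begin{enumerate}[(i)]
\item If $(\sigma,\sigma')\in\cE$, then $\vv(\sigma')=0$.
\item If $(\rho,0)\in\cE$, then $|\langle\sigma,\rho\rangle|\leq\vv(\sigma)\|\rho\|$ for all $\sigma\in\sL_0$.
\item If $\sigma\in\sigma(\fA)$, then $(0,\sigma-\bP\sigma)\in\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[P,A]\varphi_k=(P-\lambda_k)A\varphi_k$. Hence $\|[P,A]\|_{(\delta)}\leq\delta\|A\|_2$, which gives (i). For $A'\in\fA$, the same identity gives
\[
|\langle\sigma(A'),\sigma(A)\rangle|\leq\|A'\|_{(\delta)}\|A\|_2+\delta^{-1}\|A'\|_2\|[P,A]\|_2 .
\]
Let $(\sigma(A),\sigma(i[P,A]))$ tend to $(\rho,0)$, and then let $\delta\to0$. This proves (ii).

For (iii), let $A=BP^{-m/2}$ with $B\in\Diff^m$. The operator $AP^{-1}\in\fA$ has symbol zero. Its commutator with $P$ is $[P,B]P^{-(m+2)/2}\in\fA$, with symbol
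\[
\Lambda\sigma(A):=[H,\sigma(A)]H^{-1}.
\]
So $\Lambda$ preserves $\sigma(\fA)$, and $(0,q(\Lambda)\sigma)\in\cE$ for every polynomial $q$ with $q(0)=0$. Now $\Lambda$ multiplies the entry $(n',n)$ by $E_{n'}/E_n-1$. On the non-zero entries of $\sigma$, these factors lie in a bounded interval $[-C,C]$. Take $q(y)=1-(1-y^2/C^2)^j$ and let $j\to\infty$. By dominated convergence, $q(\Lambda)\sigma\to\sigma-\bP\sigma$.
\end{proof}

\subsection{Slow operators}

We call $B\in\Diff^m$ \emph{slow} if $[P,B]\in\Diff^m$, and we then write $\dot B=\sigma_m(i[P,B])$. Products of slow operators are slow, and the dot obeys the Leibniz rule. By \eqref{eq:contact}, each $T_a$ is slow.

\begin{lemma}\label{lem:HF}
For real $a\in C^\infty(M)$, almost every $x$ and all $n$, we have $(\bP\dot T_a)e_n=\{E_n,a\}e_n$ in both representations.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of $R_a$. Then $\phi_t^*\eta=e^{\rho_t}\eta$, with $\partial_t\rho_t=Ra$ at $t=0$. The symbol $H_t$ of $\phi_t^*P\phi_{-t}^*$ is that of the subLaplacian of $\phi_t^*g$. At $t=0$, its derivative is $\sigma_2([R_a,P])=-\dot T_a$.

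The symplectic eigenvalues of $\phi_t^*g$ with respect to $\eta$ are $e^{-\rho_t}b_j\circ\phi_t$. In the fixed representation $\pi^\pm$ at $x$, the harmonic oscillator $H_t$ therefore has eigenvalues $e^{-\rho_t(x)}E_n(\phi_t(x))$.

The functions $E_n$ are locally Lipschitz. For almost every $x$, they are all differentiable at $x$, and $dE_n(x)=dE_{n'}(x)$ whenever $E_n(x)=E_{n'}(x)$. At such a point, all the eigenvalues issued from $E_n(x)$ have the same derivative $R_aE_n-E_nRa=\{a,E_n\}$. By first-order perturbation theory, the compression of $-\dot T_a$ to the eigenspace is this scalar.
\end{proof}

Suppose now that $g$ is non-resonant on $U$, and choose the bases $(X_i,Y_i)$ block by block. The symbols
\[
I_j=-\beta_j^{-1}\sum_{X_i\in D_j}(X_i^2+Y_i^2),\qquad1\leq j\leq r,
\]
are smooth on $U$ and commute, and $H=\sum\beta_jI_j$. We have $I_je_n=\ell_j(n)e_n$ with integers $\ell_j(n)$, so that $E_n=\beta\cdot\ell(n)$.

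For $X_i\in D_j$, one computes $[I_j,X_i\pm iY_i]=\pm2\tau(X_i\pm iY_i)$. Hence a smooth symbol $\kappa$ of degree $m$ is a sum of smooth components $\kappa^\gamma$ of \emph{weight} $\gamma\in\Z^r$, with $|\gamma|\leq m$ and $|\gamma|\equiv m\bmod2$, such that
\begin{equation}\label{eq:weights}
[I_j,\kappa^\gamma]=2\gamma_j\tau\kappa^\gamma,\qquad[H,\kappa^\gamma]=2(\gamma\cdot\beta)\tau\kappa^\gamma .
\end{equation}
Let $\mathcal B\subset\R^r$ be the span of the vectors $\beta(x)$, $x\in U$. If $\gamma\cdot\beta\equiv0$, then $\gamma\cdot c=0$ for all $c\in\mathcal B$.

\begin{lemma}\label{lem:actions}
For each $c\in\mathcal B$, there is a slow operator $S_c\in\Diff^4$ on $U$ with $\sigma_4(S_c)=\tau\sum_jc_jI_j$.
\end{lemma}

\begin{proof}
Choose $\hat I_j\in\Diff^2$ on $U$ with symbol $I_j$, and put $\hat I=\sum c_j\hat I_j$. We have $P=\sum\beta_i\hat I_i+P_1$ with $P_1\in\Diff^1$, and $[\hat I_i,\hat I_j]\in\Diff^3$. Thus
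\[
[P,\hat I]=\sum_{i,j}\beta_ic_j[\hat I_i,\hat I_j]+\sum_i[\beta_i,\hat I]\hat I_i+[P_1,\hat I]\ \in\Diff^3 .
\]
Let $\kappa=\sigma_3([P,\hat I])$ and $\kappa_{ij}=\sigma_3([\hat I_i,\hat I_j])$. We claim that $\kappa^\gamma=0$ when $\gamma\cdot\beta\equiv0$.

For such a weight we must have $|\gamma|=3$. The last two terms above only contain weights of length one, so $\kappa^\gamma=\sum\beta_ic_j\kappa_{ij}^\gamma$. Take the symbol of degree $5$ of the Jacobi identity for $\hat I_l,\hat I_i,\hat I_j$. By \eqref{eq:weights}, it reads
\[
\gamma_l\kappa_{ij}^\gamma+\gamma_i\kappa_{jl}^\gamma+\gamma_j\kappa_{li}^\gamma=0 .
\]
Multiply by $\beta_ic_j$ and sum over $i,j$. Since $\gamma\cdot\beta=\gamma\cdot c=0$, we get $\gamma_l\kappa^\gamma=0$ for all $l$. This proves the claim.

For the remaining weights of $\kappa$, $\gamma\cdot\beta$ vanishes nowhere on $U$. Choose $C\in\Diff^3$ with symbol $-\sum\kappa^\gamma/(2\gamma\cdot\beta)$, and set $S_c=T_1\hat I+C$. Then $[P,S_c]\in\Diff^5$ has symbol $\tau\kappa+[H,\sigma_3(C)]=0$.
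\end{proof}

\subsection{The Egorov theorem}

Let $\mathcal C\subset\sL_0$ be the closed convex cone generated by the symbols of the operators $A\in\fA$ such that $\langle A\varphi_k,\varphi_k\rangle\geq0$ for all $k$.

\begin{theorem}\label{thm:egorov}
Let $E$ be a level. Assume either that $E$ is isolated and $U=M$, or that $g$ is non-resonant on $U$. Then, for all $f\in C_c^\infty(U)$,
\[
\big(f\Pi_E^\pm,\ \pm(R_Ef)\Pi_E^\pm\big)\in\cE .
\]
Moreover, $\Pi_E^\pm\in\mathcal C$.
\end{theorem}

\begin{proof}
We may take $f$ real. Put $a=Ef$. We choose slow operators $S_0,\dots,S_q$ of orders $m_0=2$ and $m_1=\dots=m_q=4$. In the isolated case, $q=0$ and $S_0=T_E$. In the non-resonant case, $S_0=T_1$ and $S_i=S_{c^i}$, where $c^1,\dots,c^q$ is a basis of $\mathcal B$.

The fields $\xi_i=\sigma_{m_i}(S_i)H^{-m_i/2}$ are diagonal in the Hermite basis. Over ${\rm supp}f$, their joint eigenvalues $\xi(x,\pm,n)\in\R^{q+1}$ form a bounded set. In the isolated case, $\xi_0=\pm E/E_n$. In the non-resonant case,
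\[
\xi_0=\pm1/E_n,\qquad\xi_i/\xi_0^2=\pm c^i\cdot\ell(n),
\]
so $\xi$ determines the sign and the function $E_n$. In both cases, $\xi_0\to0$ uniformly as $|n|\to\infty$. The values of $\xi$ with the chosen sign and with $E_n\equiv E$ thus form a compact set at positive distance from all the other values. Let $G\in C_c^\infty(\R^{q+1})$ be real, equal to $1$ near this set and to $0$ near the other values. Over ${\rm supp}f$,
\begin{equation}\label{eq:G}
G(\xi)=\Pi_E^\pm,\qquad(\partial_iG)(\xi)=0 .
\end{equation}

For a real polynomial $F=\sum F_\alpha\xi^\alpha$, set
\[
A_F=\sum_\alpha F_\alpha\,T_aS_0^{\alpha_0}\cdots S_q^{\alpha_q}P^{-1-\sum_i\alpha_im_i/2}.
\]
The differential operators in this sum are slow and supported in ${\rm supp}f$, so they are defined on all of $M$. Hence $A_F$ and $[P,A_F]$ belong to $\fA$, and $\sigma(A_F)=a\tau H^{-1}F(\xi)$.

For almost every $x$, $\bP\dot S_i$ commutes with all the symbols $\sigma_{m_j}(S_j)$. In the isolated case this is clear, because $E\tau$ is central. In the non-resonant case, $\dot S_i$ has degree at most $4$, and $\bP$ keeps its components of weight $\gamma$ with $\gamma\cdot\beta(x)=0$. For almost every $x$, Definition~\ref{def:nr} forces $\gamma\cdot\beta\equiv0$ for these weights. Then $\gamma\cdot c^j=0$, and the commutation follows from \eqref{eq:weights}.

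Since $\bP$ commutes with left and right multiplication by diagonal fields, the Leibniz rule now gives
\[
\bP\sigma(i[P,A_F])=(\bP\dot T_a)H^{-1}F(\xi)+a\tau H^{-1}\sum_i(\bP\dot S_i)H^{-m_i/2}(\partial_iF)(\xi).
\]
By Lemma~\ref{lem:E}(iii), the pair $(\sigma(A_F),\bP\sigma(i[P,A_F]))$ lies in $\cE$. Let $F\to G$ in $C^1$ on a cube containing the values of $\xi$. The fields $(\bP\dot S_i)H^{-m_i/2}$ are bounded over ${\rm supp}f$. By \eqref{eq:G} and Lemma~\ref{lem:HF}, the pair converges to
\[
\big(\pm aE^{-1}\Pi_E^\pm,\ \{E,a\}E^{-1}\Pi_E^\pm\big).
\]
The first assertion follows from \eqref{eq:jacobi}.

Finally, write $A_F=\sum B_\alpha P^{-d_\alpha}$ as above, and set $A'=\sum_{\alpha,\alpha'}B_{\alpha'}^*B_\alpha P^{-d_\alpha-d_{\alpha'}}\in\fA$. Then $\langle A'\varphi_k,\varphi_k\rangle=\|A_F\varphi_k\|^2\geq0$. The symbols of the $B_\alpha$ commute with $H$, so $\sigma(A')=\sigma(A_F)^2\to f^2\Pi_E^\pm$. Letting $f$ increase to $1$ on $U$, we obtain $\Pi_E^\pm\in\mathcal C$.
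\end{proof}

\section{Quantum ergodicity}\label{sec:qe}

\subsection{Variance on one level}

\begin{proposition}\label{prop:level}
Let $E$ and $U$ be as in Theorem~\ref{thm:egorov}.
\begin{enumerate}[(i)]
\item If $R_E$ is ergodic on $U$, then $\vv((a-\nu_E(a))\Pi_E)=0$ for all $a\in C^\infty(M)$.
\item If $U=M$ and QE is stable, then $R_E$ is ergodic and $\nu_E=w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The field $R_E$ preserves $\nu_E$. Ergodicity therefore means that $R_EC_c^\infty(U)$ is dense in the functions of mean zero in $L^2(\nu_E)$. We conclude by Theorem~\ref{thm:egorov}, Lemma~\ref{lem:E}(i) and \eqref{eq:pairing}.

(ii) Let $f\in L^2(\nu_E)$ be real and invariant under the flow of $R_E$. The space $C^\infty(M)$ is dense and invariant under the flow, so it is a core for $R_E$. Thus there are smooth $f_j\to f$ with $R_Ef_j\to0$ in $L^2$, and Theorem~\ref{thm:egorov} gives $(f\Pi_E,0)\in\cE$. By \eqref{eq:criterion}, Lemma~\ref{lem:E}(ii) and \eqref{eq:pairing},
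\[
\int_M(a-w(a))f\,d\nu_E=0\quad\text{for all real }a\in C^\infty(M).
\]
In other words, $f\nu_E=\nu_E(f)\,w$. The choice $f=1$ gives $\nu_E=w$. It follows that every invariant $f$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $g$ has constant type. It is then non-resonant on $M$, every level is constant, $R_E=ER$ and $\nu_E=\nu=w$. The symbol of a smooth function $a$ is the series $\sum_Ea\Pi_E$, which converges in $\sL$. If the Reeb flow is ergodic, Proposition~\ref{prop:level}(i) gives $\vv(a-\nu(a))=0$. Part (i) follows from \eqref{eq:criterion}.

Conversely, suppose that QE is stable. We apply Proposition~\ref{prop:level}(ii) to the ground level. The Reeb flow is ergodic and $\nu=w$, which means that $W$ is constant. If $d\leq2$, then $g$ has constant type by \eqref{eq:dim5}. If $g$ is non-resonant on $M$, the proposition applies to every level and gives $\nu_E=\nu$. So every level is constant, and the levels $1+2b_j$ show that $g$ has constant type. \qed

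\subsection{Proof of Theorem~\ref{thm:hull}}

Let $a$ be real and smooth, and put $m_a=\sup_E\nu_E(a)$. The symbol
\[
\rho=\sum_E(m_a-\nu_E(a))\Pi_E
\]
belongs to $\mathcal C$ by Theorem~\ref{thm:egorov}. By Proposition~\ref{prop:level}(i), $\vv(\sigma(a-m_a)+\rho)=0$. For each $\varepsilon>0$, we can thus find $A\in\fA$ with $\langle A\varphi_k,\varphi_k\rangle\geq0$ for all $k$ and $\vv(a-m_a+A)<\varepsilon$. By \eqref{eq:var},
\[
\limsup_N\frac1N\sum_{k<N}\big(\langle a\varphi_k,\varphi_k\rangle-m_a\big)_+^2\leq\varepsilon^2 .
\]
This limit is therefore zero. We apply this to a countable dense set of functions $a$ and extract a subsequence of density one. Every weak limit $m$ along it satisfies $m(a)\leq\sup_E\nu_E(a)$ for all real continuous $a$. By the Hahn--Banach theorem, $m$ lies in the closed convex hull of the $\nu_E$. \qed

\section{Generic perturbations}\label{sec:generic}

\subsection{Landau projectors}

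\begin{proposition}\label{prop:proj}
Let $E$ be an isolated level. There is an orthogonal projector $\hat\Pi$ on $L^2(M,\mu)$ with the following properties.
\begin{enumerate}[(i)]
\item $|\lambda_l-\lambda_k|\,|\langle\hat\Pi\varphi_k,\varphi_l\rangle|\leq C(1+k+l)^{-8}$ for all $k,l$.
\item For $a\in C^\infty(M)$, there are $A_i\in\fA$ with $\|a\hat\Pi-A_i\|_2\to0$ and $\sigma(A_i)\to a\Pi_E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=T_E$. Let $\cA^m$ be the space of operators $A$ such that ${\rm ad}_T^jA$ is bounded from $\cH^s$ to $\cH^{s-m}$ for all $j\geq0$ and $s\in\R$. These spaces form a filtered $*$-algebra, whose elements of negative order are compact. By the power series, $\cA^0$ is stable under entire functions. By \eqref{eq:contact}, $\Diff^m\subset\cA^m$ and $P^{-1}\in\cA^{-2}$.

\emph{Step 1: a first projector.} The self-adjoint operator $\Theta=\frac12(P^{-1}T+TP^{-1})\in\cA^0$ satisfies
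\[
\Theta-P^{-1}T\in\cA^{-2},\qquad[P,\Theta]\in\cA^0 .
\]
For $z\neq0$, $\Theta-z$ is a compact perturbation of $-z(P-z^{-1}T)P^{-1}$. By Proposition~\ref{prop:known}(ii), the essential spectrum of $\Theta$ is contained in
\[
\Sigma=\{0\}\cup\{\pm E(x)/E_n(x):x\in M,\ n\in\N^d\}.
\]
The points $\pm1$ are isolated in $\Sigma$. Let $\Gamma$ be the union of two small circles around $\pm1$ that avoid the spectrum of $\Theta$ and separate $\pm1$ from the rest of $\Sigma$.

For $z\in\Gamma$ we have $(z-\Theta)^{-1}\in\cA^0$, continuously in $z$. Indeed, for $j\in\N$ the operator $P^j\Theta P^{-j}-\Theta\in\cA^{-2}$ is compact. So $z-\Theta$ is Fredholm of index zero on $\cH^{2j}$. It is injective, hence invertible. Duality and interpolation give invertibility on every $\cH^s$, and the resolvent identity controls the commutators with $T$. Therefore
\[
\Pi_0=\frac1{2\pi i}\oint_\Gamma(z-\Theta)^{-1}dz
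\]
is an orthogonal projector, and $\Pi_0$, $[P,\Pi_0]$ and $\Theta^{-1}\Pi_0$ all lie in $\cA^0$. Put $Q=1-\Pi_0$.

\emph{Step 2: the homological equation.} Given $Y=QY\Pi_0\in\cA^m$, we construct $X\in\cA^{m-2}$ with $[P,X]=Y$ modulo $\cA^{m-2}$. Let $Y'=-QP^{-1}Y\Theta$. It lies in $\cA^{m-2}$, and $Y'=QY'\Pi_0$. The operator
\[
X=\frac1{2\pi i}\oint_\Gamma(\Theta-z)^{-1}Y'(z-\Theta)^{-1}dz\in\cA^{m-2}
\]
satisfies $X=QX\Pi_0$ and $[\Theta,X]=Y'$. Since $[T,X]\in\cA^{m-2}$, we have, modulo $\cA^{m-4}$,
\[
[\Theta,X]\equiv[P^{-1},X]T\equiv-P^{-1}[P,X]\Theta .
\]
Hence $[P,X]\Theta\equiv-PY'\equiv Y\Theta$ modulo $\cA^{m-2}$. Multiplying on the right by $\Theta^{-1}\Pi_0$ gives $[P,X]\Pi_0\equiv Y$. Finally, $[P,X]Q=X[P,\Pi_0]Q\in\cA^{m-2}$.

\emph{Step 3: iteration.} We construct unitary operators $U_j\in1+\cA^{-2}$ such that $P_j=U_j^*PU_j$, which lies in $P+\cA^0$, satisfies $Y_j:=QP_j\Pi_0\in\cA^{-2j}$. Start with $U_0=1$. Given $U_j$, Step 2 provides $X\in\cA^{-2j-2}$ with $[P,X]\equiv-Y_j$ modulo $\cA^{-2j-2}$. Set $U_{j+1}=U_je^{X-X^*}$. Modulo $\cA^{-2j-2}$,
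\[
P_{j+1}\equiv P_j+[P,X-X^*]\equiv P_j-Y_j-Y_j^*,
\]
so $Y_{j+1}\in\cA^{-2j-2}$.

Take $j=8(d+1)$ and $\hat\Pi=U_j\Pi_0U_j^*$. Then $[P,\hat\Pi]=U_j(Y_j-Y_j^*)U_j^*\in\cA^{-2j}$. Its matrix elements are $O(\max(\lambda_k,\lambda_l)^{-j})$, and (i) follows from Proposition~\ref{prop:weyl}.

For (ii), note that $\hat\Pi-\Pi_0$ is compact. Let $\chi$ be a continuous function equal to $1$ on the part of ${\rm spec}\,\Theta\cup\Sigma$ inside $\Gamma$, and to $0$ on the rest of this set. Then $\Pi_0=\chi(\Theta)$ and $\Pi_E=\chi(E\tau H^{-1})$. The operator $a\Theta^i$ differs by a compact operator from $aT^iP^{-i}\in\fA$, whose symbol is $a(E\tau H^{-1})^i$. It remains to approximate $\chi$ uniformly by polynomials.
\end{proof}

\subsection{Variation of eigenvalues}

We consider two kinds of families $(P_s)_{s\in[0,1]}$ on a fixed space $L^2(M,\mu)$, and we denote $s$-derivatives by primes.
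\begin{enumerate}[(a)]
\item $P_s=P+sa$, with $a$ real and smooth. Here $P_s'=a$.
\item $P_s$ is the subLaplacian of $e^{s\psi}g$ for the density $e^{(d+1)s\psi}\mu$, transported to $L^2(M,\mu)$ by multiplication by $e^{(d+1)s\psi/2}$. Here $P_s'+\psi P_s\in\Diff^1$.
\end{enumerate}
In (b), the density is the Popp volume of $e^{s\psi}g$ if $\mu$ is that of $g$. In both cases we add a constant so that $P_s\geq1$. These are self-adjoint holomorphic families with domain $\cH^2$. As quadratic forms, $\pm P_s'$ and $\pm P_s''$ are bounded by $CP_s$, and $P_s\leq CP_0$. In particular, $\lambda_k(s)\leq C(1+k)$.

\begin{lemma}\label{lem:variation}
For almost every $s$ there is $C_s$ such that every eigenbasis of $P_s$ satisfies
\begin{equation}\label{eq:offdiag}
|\langle P_s'\varphi_k,\varphi_l\rangle|^2\leq C_s\,l^4(\lambda_l-\lambda_k)\quad\text{for all }k<l .
\end{equation}
\end{lemma}

\begin{proof}
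By Rellich's theorem \cite[Theorem VII.3.9]{Kat}, the eigenvalues can be arranged in analytic branches, with an analytic orthonormal basis of eigenfunctions. Each branch satisfies $|\lambda'|\leq C\lambda$, so only finitely many branches enter a given bounded window. Outside a countable set of parameters, two branches that meet coincide identically. At such a parameter, $P_s'$ compresses to a scalar on each eigenspace, which is \eqref{eq:offdiag} when $\lambda_k=\lambda_l$.

Let $S_N=\sum_{k<N}\lambda_k$. At the same parameters, second-order perturbation theory gives
\[
S_N''=\sum_{k<N}\langle P_s''\varphi_k,\varphi_k\rangle-2G_N,\qquad
G_N=\sum_{\substack{k<N\leq l\\\lambda_k<\lambda_l}}\frac{|\langle P_s'\varphi_k,\varphi_l\rangle|^2}{\lambda_l-\lambda_k},
\]
because the terms with $k,l<N$ cancel in pairs. Locally, $S_N$ is a minimum of finitely many analytic functions. It is therefore piecewise analytic, and $S_N'$ only jumps downwards. Thus
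\[
-\int_0^1S_N''\,ds\leq S_N'(0^+)-S_N'(1^-)\leq CN^2,
\]
and so $\int_0^1G_N\,ds\leq CN^2$. It follows that $\sum_NN^{-4}G_N(s)<\infty$ for almost every $s$.

If $\lambda_k<\lambda_l$, take $N=\#\{j:\lambda_j\leq\lambda_k\}\leq l$. For this $N$, the sum $G_N$ does not depend on the eigenbasis, and it contains the term $(k,l)$. This gives \eqref{eq:offdiag}.
\end{proof}

Fix a parameter at which \eqref{eq:offdiag} holds. Let $\hat\Pi$ be the projector of Proposition~\ref{prop:proj} for $P_s$ and an isolated level of its metric. Put $\theta_k=\langle\hat\Pi\varphi_k,\varphi_k\rangle\in[0,1]$. The entries of $\hat\Pi$ have modulus at most $1$, so \eqref{eq:offdiag} and Proposition~\ref{prop:proj}(i) give
\[
\sum_{l\neq k}|\langle\hat\Pi\varphi_k,\varphi_l\rangle|\,|\langle P_s'\varphi_k,\varphi_l\rangle|\leq C\sum_l(1+k+l)^{-2}\xrightarrow[k\to\infty]{}0 .
\]
Hence $\langle\hat\Pi\varphi_k,P_s'\varphi_k\rangle=\theta_k\langle P_s'\varphi_k,\varphi_k\rangle+o(1)$. In case (a), this reads
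\begin{equation}\label{eq:factor}
\langle a\hat\Pi\varphi_k,\varphi_k\rangle=\theta_k\langle a\varphi_k,\varphi_k\rangle+o(1).
\end{equation}
In case (b), $P_s'\varphi_k=-\lambda_k\psi\varphi_k+O_{L^2}(\lambda_k^{1/2})$. Dividing by $\lambda_k$, we get \eqref{eq:factor} with $a=\psi$.

\subsection{Proof of Theorem~\ref{thm:generic}}

Consider the operator $P+\sum s_ja_j$. For each $j$, the estimate \eqref{eq:offdiag} with $a_j$ in place of $P_s'$ holds for almost every $s_j$ when the other parameters are fixed. It is a condition on the blocks of $a_j$ between eigenspaces, so it defines a Borel set of parameters. By Fubini's theorem, for almost every $s$, the relation \eqref{eq:factor} holds for all $a=a_j$ and all eigenbases. Fix such an $s$. Propositions~\ref{prop:weyl} and~\ref{prop:proj}(ii), with \eqref{eq:factor}, give
\begin{equation}\label{eq:weighted}
\frac1N\sum_{k<N}\theta_k\to p_E,\qquad\frac1N\sum_{k<N}\theta_k\langle a_j\varphi_k,\varphi_k\rangle\to p_E\,\nu_E(a_j).
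\end{equation}

(i) If the eigenbasis satisfies QE, its limit is $w$, and the second mean in \eqref{eq:weighted} tends to $p_Ew(a_j)$. So $\nu_E(a_j)=w(a_j)$ for all $j$, that is, $\nu_E=w$. For the ground level, this equality means that $W$ is constant.

(ii) Propositions~\ref{prop:level}(i) and~\ref{prop:proj}(ii) give $\vv((a_j-\nu_E(a_j))\hat\Pi)=0$. Put
\[
d_k=\sum_j|\langle a_j\varphi_k,\varphi_k\rangle-\nu_E(a_j)| .
\]
By \eqref{eq:var}, \eqref{eq:factor} and dominated convergence in $j$, the Ces\`aro means of $\theta_kd_k$ tend to zero. Hence $\theta_kd_k\to0$ along a set $\mathcal S_1$ of density one. Let
\[
\mathcal S=\{k\in\mathcal S_1:\theta_k>(\theta_kd_k)^{1/2}\}.
\]
Along $\mathcal S$ we have $d_k\leq(\theta_kd_k)^{1/2}\to0$, so $|\varphi_k|^2\mu\rightharpoonup\nu_E$. Along $\mathcal S_1\setminus\mathcal S$ we have $\theta_k\to0$. Therefore
\[
\#(\mathcal S\cap[0,N))\geq\sum_{k<N}\theta_k-o(N)=p_EN-o(N).
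\]

For the last assertion we use the family (b), with $\mu$ the Popp volume, and the ground level. The normalized contact form of $e^{s\psi}g$ is $e^{s\psi}\eta$, and its functions $b_j$ are those of $g$. Its measures $\nu^s$ and $w^s$ are thus proportional to $e^{(d+1)s\psi}\nu$ and $e^{(d+1)s\psi}w$. By continuity, $\nu^s(\psi)\neq w^s(\psi)$ for small $s$. For almost every such $s$, \eqref{eq:factor} holds with $a=\psi$. The argument of (i) then shows that no eigenbasis satisfies QE. \qed

\begin{thebibliography}{CHT22}

\bibitem[Ano]{Ano} D.~V.~Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Proc. Steklov Inst. Math. 90 (1967).

\bibitem[AR]{AR} V.~Arnaiz and G.~Rivi\`ere, \emph{Quantum limits of perturbed sub-Riemannian contact Laplacians in dimension 3}, arXiv:2306.10757.

\bibitem[BG]{BG} R.~Beals and P.~Greiner, \emph{Calculus on Heisenberg manifolds}, Ann. of Math. Studies 119, Princeton University Press, 1988.

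\bibitem[Ben]{Ben} L.~Benedetto, \emph{Quantum ergodicity for contact metric structures}, arXiv:2507.18216.

\bibitem[CdV]{CdV} Y.~Colin de Verdi\`ere, \emph{Ergodicit\'e et fonctions propres du laplacien}, Comm. Math. Phys. 102 (1985).

\bibitem[CHT18]{CHT18} Y.~Colin de Verdi\`ere, L.~Hillairet and E.~Tr\'elat, \emph{Spectral asymptotics for sub-Riemannian Laplacians, I: Quantum ergodicity and quantum limits in the 3-dimensional contact case}, Duke Math. J. 167 (2018).

\bibitem[CHT21]{CHT21} Y.~Colin de Verdi\`ere, L.~Hillairet and E.~Tr\'elat, \emph{Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results}, Ann. H. Lebesgue 4 (2021); arXiv:2004.06461.

\bibitem[CHT22]{CHT22} Y.~Colin de Verdi\`ere, L.~Hillairet and E.~Tr\'elat, \emph{Spectral asymptotics for sub-Riemannian Laplacians}, arXiv:2212.02920.

\bibitem[Gom]{Gom} S.~Gomes, \emph{Percival's conjecture for the Bunimovich mushroom billiard}, arXiv:1504.07332.

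\bibitem[Has]{Has} A.~Hassell, \emph{Ergodic billiards that are not quantum unique ergodic}, Ann. of Math. 171 (2010).

\bibitem[JSS]{JSS} D.~Jakobson, Y.~Safarov and A.~Strohmaier, \emph{The semiclassical theory of discontinuous systems and ray-splitting billiards}, with an appendix by Y.~Colin de Verdi\`ere, arXiv:1301.6783.

\bibitem[Kat]{Kat} T.~Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1976.

\bibitem[Let]{Let} C.~Letrouit, \emph{Quantum limits of sub-Laplacians via joint spectral calculus}, arXiv:2007.00910.

\bibitem[Mor]{Mor} L.~Morin, \emph{A semiclassical Birkhoff normal form for symplectic magnetic wells}, arXiv:1907.03493.

\bibitem[Nen]{Nen} G.~Nenciu, \emph{Linear adiabatic theory. Exponential estimates}, Comm. Math. Phys. 152 (1993).

\bibitem[Pon]{Pon} R.~Ponge, \emph{Heisenberg calculus and spectral theory of hypoelliptic operators on Heisenberg manifolds}, Mem. Amer. Math. Soc. 194 (2008); arXiv:math/0509300.

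\bibitem[Sch]{Sch} A.~Schnirelman, \emph{Ergodic properties of eigenfunctions}, Uspekhi Mat. Nauk 29 (1974).

\bibitem[Sun]{Sun} T.~Sunada, \emph{Quantum ergodicity}, in Progress in inverse spectral geometry, Birkh\"auser, 1997.

\bibitem[Tay]{Tay} M.~Taylor, \emph{Microlocal Weyl formula on contact manifolds}, Comm. Partial Differential Equations 45 (2020).

\bibitem[Zel87]{Zel87} S.~Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. 55 (1987).

\bibitem[Zel96]{Zel96} S.~Zelditch, \emph{Quantum ergodicity of $C^*$ dynamical systems}, Comm. Math. Phys. 177 (1996).

\end{thebibliography}

\end{document}
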